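\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\TT}{\mathbb T}\newcommand{\RR}{\mathbb R}
\newcommand{\cX}{\mathcal X}\newcommand{\cU}{\mathcal U}
\newcommand{\cG}{\mathcal G}\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Sharp exponential gradient growth for the 1D Vlasov--Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast the phase-space gradient can grow for the periodic one-dimensional Vlasov--Poisson system. Every classical solution obeys an exponential upper bound for all time. This bound is attained near any steady state that is orbitally stable up to a translation and has a saddle point. There, for an open and dense set of data without symmetry, the gradient grows at an exponential rate close to the eigenvalue of the strongest saddle. The result applies to the gravitational system above the Jeans threshold, and to the electrostatic system with a generic ion background, which may be arbitrarily close to uniform.
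\end{abstract}

\maketitle

\section{Introduction}

We study the Vlasov--Poisson system for a distribution function $f(t,x,v)\ge0$, with $x\in\TT=\RR/2\pi\mathbb Z$ and $v\in\RR$:
\begin{equation}\label{VP}
\left\{
\begin{aligned}
&\partial_tf+v\,\partial_xf+E\,\partial_vf=0,\\
&\partial_xE=\kappa(\rho-n),\qquad \int_\TT E\,dx=0,\qquad \rho=\int_\RR f\,dv .
\end{aligned}
\right.
\end{equation}
The background $n\in C(\TT)$ is given and has mass $M=\int_\TT n>0$. The case $\kappa=1$ describes electrons among fixed ions. The case $\kappa=-1$, with $n$ constant, describes self-gravitating matter.

Our results concern the growth of $\nabla f=(\partial_xf,\partial_vf)$ as $t\to\infty$. We show that it is at most exponential, and that exponential growth is typical near stable states with a saddle point. The method comes from work of Jeong, Yao and Zhou \cite{JYZ} on the 2D Euler equation.

\subsection{Previous works on gradient growth}

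Since $f$ is transported by an area-preserving flow, its values are conserved, and $\|\nabla f\|_{L^\infty}^{-1}$ measures the width of its thinnest filaments. Classical solutions of \eqref{VP} are global \cite{Io,CK}. For compactly supported data the usual argument bounds the velocity support, and hence $\|\rho\|_{L^\infty}$, by $C(1+t)$. Gr\"onwall's inequality for the linearized characteristics then gives
\begin{equation}\label{old}
\|\nabla f(t)\|_{L^\infty}\le C\exp(Ct^{3/2}).
\end{equation}
The works closest to ours are the following.

\begin{itemize}[leftmargin=\parindent]
\item For the 2D Euler equation, Denisov \cite{De} showed that a persistent pattern of inflow and outflow around a saddle point forces superlinear growth of the vorticity gradient. Faster growth is known in special settings; see \cite{KS,Zl} and the recent \cite{CZ}. Generic growth is studied in \cite{DEJ,AS}.

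\smallskip
\item Near homogeneous equilibria of \eqref{VP} that satisfy the Penrose condition, analytic or Gevrey perturbations undergo Landau damping \cite{MV,BMM}. They scatter to free transport, so their gradient grows at most linearly.

\smallskip
\item Tae \cite{T1} proved twisting and filamentation near stable states of the electrostatic system, in the spirit of \cite{DEJ}.

\smallskip
\item Jeong, Yao and Zhou \cite{JYZ} removed the symmetry assumptions from Denisov's theorem. From orbital stability up to a translation they built a slowly moving frame in which the saddle persists. This gave superlinear growth for an open set of Euler flows.

\smallskip
\item The recent preprint of Tae \cite{T2} treats gradient growth for Vlasov--Poisson when the background charge is a desingularized Dirac mass. We do not use it, and we have not compared rates for that particular family.
\end{itemize}

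This leaves two questions.
\begin{enumerate}[label=(\alph*)]
\item What is the largest possible growth rate of $\|\nabla f(t)\|_{L^\infty}$ for \eqref{VP}?
\item Is that rate attained by a large set of data, with no symmetry and no special choice of background?
\end{enumerate}
We answer both. To our knowledge, neither the upper bound below nor the matching lower bound on an open and dense set was known.

\subsection{An exponential bound for all solutions}

Let $\cX$ be the set of nonnegative $f\in C^1(\TT\times\RR)$ with $\iint f=M$ and
\[
\|f\|_{\cX}:=\sup\,(1+|v|)^4\big(|f|+|\nabla f|\big)<\infty .
\]
The field of any such $f$ satisfies
\begin{equation}\label{B}
\|E\|_{L^\infty}\le B:=M+\|n\|_{L^1}.
\end{equation}
By \eqref{B} and the method of characteristics, each $f_0\in\cX$ generates a unique global $C^1$ solution, whose $\cX$ norm is bounded on bounded time intervals.

\begin{theorem}[Exponential upper bound]\label{thm:upper}
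For every $f_0\in\cX$ and either sign of $\kappa$,
\[
\|\nabla f(t)\|_{L^\infty}\le e^{C(1+t)}\|\nabla f_0\|_{L^\infty}\qquad\text{for all }t\ge0,
\]
where $C$ depends only on $\|f_0\|_{L^\infty}$ and $\|n\|_{L^\infty}$.
\end{theorem}

\subsection{Small scale formation without symmetry}

Given a steady state $f^*\in\cX$, with density $\rho^*$ and field $E^*$, we set
\[
\cU(A,\delta):=\Big\{f_0\in\cX:\ \|f_0\|_{L^\infty}<A,\ \iint(1+v^2)|f_0-f^*|<\delta\Big\}.
\]
We also write $\|g\|_Y:=\iint(1+|v|)|g|$.

\begin{definition}[Orbital stability]\label{def:stab}
A steady state $f^*\in\cX$ is \textbf{orbitally stable} if for all $A,\ep>0$ there is $\delta>0$ with the following property. For each $f_0\in\cU(A,\delta)$ there is a function $a:[0,\infty)\to\TT$ such that
\[
\|f(t)-f^*(\cdot-a(t),\cdot)\|_Y<\ep\qquad\text{for all }t\ge0 .
\]
If $n$ is not constant, translations are not symmetries, and we require $a\equiv0$.
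\end{definition}

\begin{definition}\label{def:saddle}
A point $(x_0,0)$ is a \textbf{saddle point} of $f^*$ if $E^*(x_0)=0$ and $\partial_xE^*(x_0)>0$. When a saddle point exists, we put
\[
\Lambda:=\max\big\{\partial_xE^*(x):E^*(x)=0\big\}^{1/2}>0 .
\]
\end{definition}

The linearized characteristic flow at the strongest saddle has eigenvalues $\pm\Lambda$. Our main result says that this number governs the growth of typical nearby solutions.

\begin{theorem}[Exponential growth on an open and dense set]\label{thm:main}
Let $f^*\in\cX$ be an orbitally stable steady state with a saddle point. Let $\eta\in(0,\Lambda)$ and $A>\|f^*\|_{L^\infty}$. Then there are $\delta,C>0$ such that the following hold for $\cU=\cU(A,\delta)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every $f_0\in\cU$ and $t\ge0$,
\[
\|\nabla f(t)\|_{L^\infty}\le Ce^{(\Lambda+\eta)t}\|\nabla f_0\|_{L^\infty}.
\]
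\item There is a set $\cG\subset\cU$, relatively open in the $L^\infty$ norm and dense in the $\cX$ norm, with the following property. For every $f_0\in\cG$ and $q\in(1,\infty]$ there are $c,t_0>0$ such that
\[
\|\nabla f(t)\|_{L^q}\ge c\,e^{(1-1/q)(\Lambda-\eta)t}\qquad\text{for all }t\ge t_0 .
\]
\end{enumerate}
\end{theorem}

For $f_0\in\cG$, all limit points of $t^{-1}\log\|\nabla f(t)\|_{L^\infty}$ therefore lie in $[\Lambda-\eta,\Lambda+\eta]$, and the $H^1$ norm also grows exponentially. The proof shows that every $C^\infty$ element of $\cU$ is a limit in $\cX$ of $C^\infty$ elements of $\cG$.

The hypotheses hold in both physical cases, as we verify in Section~\ref{sec:ex}. Let $\gamma(v)=(2\pi)^{-1/2}e^{-v^2/2}$.

\begin{example}[Gravitation]\label{ex:grav}
Let $\kappa=-1$ and let $n>1$ be constant, so that the homogeneous Maxwellian is Jeans unstable. Then there is a smooth, orbitally stable steady state $f^*=\rho^*(x)\gamma(v)$ with a saddle point, and $\Lambda^2=n-\min\rho^*$.
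\end{example}

\begin{example}[Plasma]\label{ex:plasma}
Let $\kappa=1$. Each smooth $n$ of positive mass admits an orbitally stable steady state $f^*=e^{-\phi^*(x)}\gamma(v)$. It has a saddle point for a $C^\infty$-open and dense set of $n$. For instance, for any $b>0$ one can take
\[
n=e^{-b\cos x}-b\cos x,\qquad \phi^*=b\cos x,\qquad \Lambda=\sqrt b .
\]
An arbitrarily weak ripple in the ion density thus makes exponential growth generic in $\cX$ near equilibrium.
\end{example}

We now compare the proof with that of \cite{JYZ}. Two ideas are taken from there. The first is to replace the shift $a(t)$, which has no regularity, by the phase $p(t)$ of a Fourier coefficient, which is differentiable and slow. The second, which goes back to \cite{De}, is to use the signs of the flux through a small parallelogram around the saddle.

These ideas need only $C^0$ control of the vector field, and in \cite{JYZ} they give superlinear growth. An exponential rate requires control of the derivative $\partial_xE=\kappa(\rho-n)$, which stability does not provide. Indeed, a thin filament parallel to the $v$ axis has tiny mass but changes $\rho$ by order one.

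The new ingredient is a second flux estimate, taken across a moving particle (Lemma~\ref{lem:flux}). Matter with nonzero relative velocity passes the particle quickly, so its contribution is controlled by its mass. Matter with nearly zero relative velocity contributes little because $f$ is bounded. Hence the perturbation of $\partial_xE$ is small \emph{on time average along every characteristic}. This makes the flow $C^1$-close to the steady one on each time interval of fixed length. The same estimate proves Theorem~\ref{thm:upper}.

\begin{remark}
Theorem~\ref{thm:upper} includes the electrostatic system with exactly uniform background. We prove no lower bound in that case, since we know of no orbitally stable state with a saddle point there. Also, density of $\cG$ is proved in the weighted $C^1$ norm only, and Lemma~\ref{lem:flux} is specific to one space dimension.
\end{remark}

\subsection{Organization of the paper}
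Section~\ref{sec:upper} contains the flux estimate and the proof of Theorem~\ref{thm:upper}. In Section~\ref{sec:main} we construct the moving frame and prove Theorem~\ref{thm:main}. The examples are treated in Section~\ref{sec:ex}. The dynamical lemma that turns flux and derivative bounds into exponential growth is proved in Appendix~\ref{app}.

\subsection{Notations}
\begin{itemize}[leftmargin=\parindent]
\item Double integrals are over $\TT\times\RR$. We abbreviate $f(x-a,v)$ to $f(\cdot-a)$.
\item A characteristic is a solution of $\dot X=V$, $\dot V=E(t,X)$. We lift $X$ to $\RR$ when convenient.
\item The letter $C$ denotes constants that may change from line to line. In Section~\ref{sec:main} they may depend on $f^*$, $n$ and $A$, but not on $\ep$.
\end{itemize}

\section{The exponential upper bound}\label{sec:upper}

\subsection{The flux across a characteristic}

The next lemma uses a multiplier of the type found in Bony's interaction functional \cite{Bo} and in the moment lemmas of Lions and Perthame \cite{LP}. We center it on a characteristic and choose it to decay in the relative velocity. The resulting bound does not depend on the speed of the particle.

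\begin{lemma}\label{lem:flux}
Let $E$ be the field of a solution with data in $\cX$, and let $(X,V)$ be a characteristic. Let $J=[t_1,t_1+1]$, and let $g\in C^1(J\times\TT\times\RR)$ solve
\[
\partial_tg+v\,\partial_xg+E\,\partial_vg=S,
\]
with $(1+|v|)^4(|g|+|\nabla g|+|S|)$ bounded. Then for every $h\in(0,1]$,
\begin{equation}\label{flux}
\int_J\int_\RR|g(t,X(t),v)|\,dv\,dt\le\pi h\sup_J\|g\|_{L^\infty}
+\frac{1+B}{h^2}\Big(\sup_J\|g\|_{L^1}+\sup_J\|S\|_{L^1}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Put $G(t,y,w)=|g(t,X(t)+y,V(t)+w)|$. This function is locally Lipschitz and $2\pi$-periodic in $y$. Almost everywhere it satisfies
\[
\partial_tG+w\,\partial_yG+\big(E(t,X+y)-E(t,X)\big)\partial_wG=\tilde S,
\qquad \|\tilde S\|_{L^1}\le\|S\|_{L^1}.
\]
Define
\[
\sigma(y)=\frac12-\frac y{2\pi},\qquad \chi(w)=\frac{w}{h^2+w^2},\qquad
N(t)=\int_0^{2\pi}\!\!\int_\RR G\,\sigma\chi\,dw\,dy .
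\]
Then $|\sigma|\le\frac12$, $|\chi|\le\frac1{2h}$, $|\chi'|\le h^{-2}$ and $0\le w\chi\le1$. We integrate by parts in $y$ and $w$. Since $\sigma(0)-\sigma(2\pi)=1$, a boundary term appears at $y=0$:
\begin{align*}
N'(t)={}&\int_\RR G(t,0,w)\,w\chi\,dw-\frac1{2\pi}\iint G\,w\chi\\
&+\iint G\,\sigma\chi'\,\big(E(t,X+y)-E(t,X)\big)+\iint\tilde S\sigma\chi .
\end{align*}
Let $m=\sup_J\|g\|_{L^1}$. We have $|N|\le m/(4h)$, so integration over $J$ and \eqref{B} give
\[
\int_J\int_\RR G(t,0,w)\,w\chi\,dw\,dt\le\frac m{2h}+\frac m{2\pi}+\frac{Bm}{h^2}+\frac1{4h}\sup_J\|S\|_{L^1}.
\]
Finally, $1-w\chi=h^2/(h^2+w^2)$ has integral $\pi h$. This accounts for the first term in \eqref{flux}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

We apply Lemma~\ref{lem:flux} with $g=f$, $S=0$ and $h=1$. For every characteristic and every $t\ge0$,
\[
\int_t^{t+1}|\partial_xE(s,X(s))|\,ds\le\pi\|f_0\|_{L^\infty}+(1+B)M+\|n\|_{L^\infty}.
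\]
The Jacobian matrix $P$ of the characteristic flow solves
\begin{equation}\label{var}
\dot P=\begin{pmatrix}0&1\\ \partial_xE(t,X(t))&0\end{pmatrix}P,\qquad P(0)=I .
\end{equation}
Gr\"onwall's inequality gives $|P(t)|\le e^{C(1+t)}$. A $2\times2$ matrix of determinant one has the same operator norm as its inverse. Since $f$ is constant along characteristics, the theorem follows. \qed

\section{Exponential growth for an open and dense set of data}\label{sec:main}

In this section $f^*$, $\eta$ and $A$ are as in Theorem~\ref{thm:main}.

\subsection{Constructing an approximate translation $p(t)$}

We adapt the construction in \cite[Section 2.1]{JYZ}. Here the speed is controlled through the continuity equation.

\begin{proposition}\label{prop:p}
For every $\ep>0$ there is $\delta>0$ such that each $f_0\in\cU(A,\delta)$ admits $p\in C^1([0,\infty);\RR)$ with $p(0)=0$ and
\begin{equation}\label{p}
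|\dot p(t)|+\|f(t,\cdot+p(t))-f^*\|_Y\le\ep\qquad\text{for all }t\ge0 .
\end{equation}
If $n$ is not constant, then $p\equiv0$. Moreover, if the densities of a sequence of such solutions converge in $L^1(\TT)$ to that of another, locally uniformly in time, then the functions $p$ converge locally uniformly.
\end{proposition}

\begin{proof}
If $n$ is not constant, this is Definition~\ref{def:stab}. Suppose that $n$ is constant. Since $E^*\not\equiv0$, there is an integer $k\ge1$ with $\hat\rho^*:=\int e^{-ikx}\rho^*\,dx\ne0$. Let $\hat\rho(t)$ and $\hat\jmath(t)$ be the $k$-th Fourier coefficients of $\rho(t)$ and of $j(t)=\int vf\,dv$.

\medskip
\noindent\textbf{Step 1. Definition and speed.}
Apply Definition~\ref{def:stab} with a small accuracy $\ep_1$, and take $\delta\le\ep_1$. Then
\begin{equation}\label{four}
|\hat\rho(t)-e^{-ika(t)}\hat\rho^*|\le\ep_1,\qquad|\hat\rho(0)-\hat\rho^*|\le\ep_1 .
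\end{equation}
In particular $|\hat\rho(t)|\ge|\hat\rho^*|/2$. There is a unique $C^1$ function $p$ with $p(0)=0$ and
\[
\frac{\hat\rho(t)}{|\hat\rho(t)|}=e^{-ikp(t)}\frac{\hat\rho(0)}{|\hat\rho(0)|},
\]
and it depends continuously on $\hat\rho$ as claimed.

The equation $\partial_t\rho+\partial_xj=0$ gives $\frac d{dt}\hat\rho=-ik\hat\jmath$, so $|\dot p|\le|\hat\jmath|/|\hat\rho|$. The same equation shows that the current of $f^*$ is constant in $x$. Its $k$-th coefficient therefore vanishes, and $|\hat\jmath(t)|\le\ep_1$. Thus $|\dot p|\le C\ep_1$.

\medskip
\noindent\textbf{Step 2. Distance to $f^*$.}
By \eqref{four}, $a(t)-p(t)$ lies within $C\ep_1$ of $\frac{2\pi}k\mathbb Z$. Translations of $f^*$ are Lipschitz in $Y$. Hence $f(t,\cdot+p(t))$ lies within $C\ep_1$ of the finite set
\[
\{f^*(\cdot-2\pi l/k):l\in\mathbb Z\}\subset Y .
\]
For small $\ep_1$, the $C\ep_1$-neighborhoods of distinct elements of this set are disjoint. The curve $t\mapsto f(t,\cdot+p(t))$ is continuous in $Y$ and starts near $f^*$, so it stays within $C\ep_1$ of $f^*$. Taking $\ep_1$ small in terms of $\ep$ gives \eqref{p}.
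\end{proof}

\subsection{Evolution in the moving frame}

Set $F(t,y,v)=f(t,y+p(t),v)$ and $\cE(t,y)=E(t,y+p(t))$. Then $F(0)=f_0$, and $F$ is transported by
\begin{equation}\label{ode}
\dot y=v-\dot p(t),\qquad\dot v=\cE(t,y).
\end{equation}
Let $\Phi_{t_1,t_2}$ be the flow of \eqref{ode} from time $t_1$ to time $t_2$. Let $\Phi^*_\tau$ be the flow of $\dot y=v$, $\dot v=E^*(y)$.

\begin{proposition}\label{prop:C1}
For all $T,\nu>0$ there is $\delta>0$ such that, for every $f_0\in\cU(A,\delta)$ and every $t\ge0$,
\begin{align}
|\dot p(t)|+\|\cE(t)-E^*\|_{L^\infty}&\le\nu,\label{C0}\\
\sup_{0\le\tau\le T}\|D\Phi_{t,t+\tau}-D\Phi^*_\tau\|_{L^\infty(\TT\times\RR)}&\le\nu .\label{C1}
\end{align}
\end{proposition}

\begin{proof}
Take $\ep\in(0,1)$ and $\delta$ as in Proposition~\ref{prop:p}. Either $n$ is constant or $p\equiv0$, so in both cases
\begin{equation}\label{diff}
\partial_y(\cE-E^*)=\kappa\int_\RR(F-f^*)\,dv .
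\end{equation}
Since $\cE-E^*$ has mean zero, \eqref{p} gives $|\dot p|+\|\cE-E^*\|_{L^\infty}\le\ep$. This proves \eqref{C0} when $\ep\le\nu$.

The function $g=f-f^*(\cdot-p(t))$ solves the equation of Lemma~\ref{lem:flux} with
\[
S=\dot p\,(\partial_xf^*)(\cdot-p)-\big(E-E^*(\cdot-p)\big)(\partial_vf^*)(\cdot-p).
\]
We have $\|g\|_{L^\infty}\le A$ and $\|g\|_{L^1}+\|S\|_{L^1}\le C\ep$. Choose $h=\ep^{1/3}$ in \eqref{flux} and use \eqref{diff}. Along every trajectory $y(s)$ of \eqref{ode},
\begin{equation}\label{avg}
\int_t^{t+1}\big|\partial_y(\cE-E^*)(s,y(s))\big|\,ds\le C\ep^{1/3}.
\end{equation}

Let $y^*(s)$ be the steady trajectory with the same position and velocity at time $t$. Since $E^*$ is Lipschitz, $|y-y^*|\le C_T\ep$ on $[t,t+T]$. Let $\varpi$ be the modulus of continuity of $\partial_yE^*$. Then \eqref{avg} yields
\[
\int_t^{t+T}\big|\partial_y\cE(s,y(s))-\partial_yE^*(y^*(s))\big|\,ds\le C_T\ep^{1/3}+T\varpi(C_T\ep).
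\]
The two Jacobian matrices solve linear systems of the form \eqref{var}. We have just shown that their coefficients are close in $L^1(t,t+T)$, and the steady coefficients are bounded. Gr\"onwall's inequality gives \eqref{C1} for small $\ep$.
\end{proof}

\subsection{Proof of the sharp upper bound}

We first estimate the steady flow.

\begin{lemma}\label{lem:steady}
There is $T\ge2$ such that $\|D\Phi^*_T\|_{L^\infty}\le e^{(\Lambda+\eta/2)T}$.
\end{lemma}

\begin{proof}
Write $E^*=-\partial_y\phi^*$ with $\phi^*$ periodic. The flow preserves $H=v^2/2+\phi^*(y)$. Fix $T_0\ge2$ with $2+T_0\le e^{\eta T_0/2}$.

\medskip
\noindent\textbf{Step 1. High energies.}
Along a steady trajectory with large initial speed, put
\[
R(t):=\int_0^t\partial_yE^*(y)\,ds=\Big[\frac{E^*(y)}v\Big]_0^t+\int_0^t\frac{E^*(y)^2}{v^2}\,ds .
\]
Then $R\to0$ uniformly on $[0,T_0]$ as the initial speed tends to infinity. If $(\xi,\zeta)$ solves the linearized equation and $\tilde\zeta=\zeta-R\xi$, then
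\[
\dot\xi=\tilde\zeta+R\xi,\qquad\dot{\tilde\zeta}=-R(\tilde\zeta+R\xi).
\]
So $D\Phi^*_{T_0}$ tends uniformly to the matrix of free transport, whose norm is at most $1+T_0$. Choose $H_0$ such that $|D\Phi^*_{T_0}|\le e^{\eta T_0/2}$ on $\{H\ge H_0\}$. This set is invariant, so $|D\Phi_T^*|\le e^{\eta T/2}$ there for every multiple $T$ of $T_0$.

\medskip
\noindent\textbf{Step 2. Bounded energies.}
We use the following form of the subadditive ergodic theorem \cite{Sc,SS}. For a $C^1$ flow and a compact invariant set $K$, the limit of $T^{-1}\log\max_K|D\Phi^*_T|$ equals the supremum of the top Lyapunov exponents of the ergodic invariant probability measures on $K$.

Take $K=\{H\le H_0\}$. A recurrent point that is not an equilibrium is periodic, because a short transversal through it meets its level set of $H$ only once. Every ergodic measure is therefore carried by an equilibrium or a periodic orbit. At an equilibrium the exponent is at most $\Lambda$. On a periodic orbit it is zero, since the monodromy matrix has determinant one and an eigenvalue one. Any large multiple $T$ of $T_0$ now has the required property.
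\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{thm:main}(a)}}]
With this $T$ and a small $\nu$, \eqref{C1} gives $|D\Phi_{t,t+T}|\le e^{(\Lambda+\eta)T}$ for all $t\ge0$. It also gives a uniform bound on shorter intervals. By composition, $|D\Phi_{0,t}|\le Ce^{(\Lambda+\eta)t}$. We conclude as in the proof of Theorem~\ref{thm:upper}.
\end{proof}

\subsection{Proof of exponential growth}

Let $(x_0,0)$ be a saddle point with $\partial_xE^*(x_0)=\Lambda^2$. We lift $y$ to $\RR$ and use the coordinates
\[
\alpha=\Lambda(y-x_0)+v,\qquad\beta=\Lambda(y-x_0)-v .
\]
Let $Q=\{|\alpha|\le r,\ |\beta|\le r\}$, with $r$ small enough that a neighborhood of $Q$ embeds in $\TT\times\RR$. Put $\mu=\Lambda-\eta$.

\begin{lemma}\label{lem:box}
There are $r,\delta>0$ such that, for every $f_0\in\cU(A,\delta)$, the flow $\Phi$ satisfies Conditions 1 and 2 of Appendix~\ref{app} on $Q$.
\end{lemma}

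\begin{proof}
With $e=\cE(t,y)-\Lambda^2(y-x_0)$, the system \eqref{ode} becomes
\[
\dot\alpha=\Lambda\alpha+e-\Lambda\dot p,\qquad\dot\beta=-\Lambda\beta-e-\Lambda\dot p .
\]
On $Q$, \eqref{C0} gives $|e|+\Lambda|\dot p|\le o(r)+(1+\Lambda)\nu$, where the $o(r)$ term depends only on $E^*$. This is at most $\Lambda r/2$ if we choose first $r$ and then $\nu$ small. Condition 1 follows.

At the saddle point, $D\Phi^*_\tau=\operatorname{diag}(e^{\Lambda\tau},e^{-\Lambda\tau})$ in these coordinates. Condition 2 then follows from the continuity of $D\Phi^*_\tau$ and \eqref{C1}, again with first $r$ and then $\nu$ small.
\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{thm:main}(b)}}]
Fix $\delta$ such that part (a) and Lemma~\ref{lem:box} both hold. For $f_0\in\cU$, Lemma~\ref{lem:dyn} shows that the points whose trajectories stay in $Q$ for all $t\ge0$ form a $1$-Lipschitz graph
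\[
W(f_0)=\{(w(\beta),\beta):|\beta|\le r\}.
\]
We define
\[
\cG:=\{f_0\in\cU:\ f_0\text{ is not constant on }W(f_0)\}.
\]
For $f_0\in\cG$, the lower bound is Lemma~\ref{lem:dyn}(c) applied to $F$. It remains to prove that $\cG$ is open and dense. Some care is needed because the curve $W$ moves when $f_0$ does.

\medskip
\noindent\textbf{Step 1. Continuity of $W$.}
Suppose that $f_0^j\to f_0$ uniformly, with all these functions in $\cU$. Their second moments in $v$ are bounded, so the convergence also holds in $L^1$. Subtracting the two equations, we get
\[
\frac d{dt}\|f^j-f\|_{L^1}\le\|E^j-E\|_{L^\infty}\|\partial_vf\|_{L^1}\le\|\partial_vf\|_{L^1}\|f^j-f\|_{L^1}.
\]
Hence $f^j\to f$ in $L^1$, $E^j\to E$ in $L^\infty$ and $p^j\to p$, all locally uniformly in time. As $E$ is Lipschitz in $x$ on bounded time intervals, the characteristics converge as well. So $\Phi^j_{0,t}\to\Phi_{0,t}$ uniformly for each $t$.

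For fixed $\beta$, any limit point of $(w^j(\beta),\beta)$ thus has a trajectory that stays in the closed set $Q$. It must be $(w(\beta),\beta)$. Since the functions $w^j$ are $1$-Lipschitz, $w^j\to w$ uniformly.

\medskip
\noindent\textbf{Step 2. Openness.}
In the situation of Step 1, if each $f_0^j$ is constant on $W(f_0^j)$, then $f_0$ is constant on $W(f_0)$. So $\cU\setminus\cG$ is relatively closed in $L^\infty$.

\medskip
\noindent\textbf{Step 3. Density.}
Let $f_0\in\cU\setminus\cG$ and $\sigma>0$. As in Koch's argument \cite{Ko}, we use a perturbation that changes the gradient but hardly changes the flow. Take a smooth cutoff $\chi\ge0$, equal to $1$ on $Q$ and supported near $Q$. Put
\[
f_0^j=c_j\Big(f_0+\frac\sigma j\,\chi\,(1+\sin j\beta)\Big),
\]
where $c_j\to1$ restores the mass $M$. For large $j$ we have $f^j_0\in\cU$ and $\|f_0^j-f_0\|_\cX\le C\sigma$, and $f_0^j\to f_0$ uniformly. It suffices to show that $f_0^j\in\cG$ for all large $j$.

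By Step 1, $f^j\to f$ uniformly on bounded time intervals. On such intervals we also have $f^j\le C(1+|v|)^{-4}$ uniformly in $j$, by \eqref{B}. Hence $\partial_xE^j\to\partial_xE$ uniformly there. By \eqref{var}, $D\Phi^j_{0,t}\to D\Phi_{0,t}$ uniformly on $Q$ for each $t$.

Suppose that $f_0^j\notin\cG$ along a subsequence. Let $h_j=\pi/(2j)$ and $z_j^\pm=(w^j(\pm h_j),\pm h_j)$. Both points tend to $z=(w(0),0)$. After passing to a further subsequence, $(z_j^+-z_j^-)/(2h_j)$ tends to a vector $\xi$ whose $\beta$-component is $1$.

The equality $f_0^j(z_j^+)=f_0^j(z_j^-)$ reads $f_0(z_j^+)-f_0(z_j^-)=-2\sigma/j$. We divide it by $2h_j$ and pass to the limit. We do the same in the estimate of Lemma~\ref{lem:dyn}(b) for the pair $z_j^\pm$. This gives
\[
\nabla f_0(z)\cdot\xi=-\frac{2\sigma}\pi,\qquad|D\Phi_{0,t}(z)\xi|\le e^{-\mu t}\quad\text{for }t\ge1 .
\]
Now let $\xi'$ be a limit point of $(w(h)-w(0),h)/h$ as $h\downarrow0$. Since $f_0$ is constant on $W(f_0)$, the same reasoning gives
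\[
\nabla f_0(z)\cdot\xi'=0,\qquad|D\Phi_{0,t}(z)\xi'|\le e^{-\mu t}\quad\text{for }t\ge1 .
\]
The vector $\xi-\xi'$ has zero $\beta$-component, and its image under $D\Phi_{0,t}(z)$ stays bounded. Lemma~\ref{lem:dyn}(a) forces $\xi=\xi'$, which contradicts $\sigma>0$.
\end{proof}

\section{Stable steady states with a saddle point}\label{sec:ex}

We verify the two examples by the classical energy--Casimir method; see \cite{Re,CCD}. Solutions with data in $\cX$ conserve both the energy and the entropy, and hence the free energy
\[
\cF(f)=\iint\Big(\frac{v^2}2+\log f\Big)f+\frac\kappa2\int_\TT E^2\,dx .
\]
For functions of mass $M$ we write $\mathcal H(f|g)=\iint f\log(f/g)$. The Csisz\'ar--Kullback--Pinsker inequality states that $\|f-g\|_{L^1}^2\le2M\,\mathcal H(f|g)$.

Two observations apply to both examples. First, for $0\le f\le A$ we have
\[
|f\log f|\le C_A(1+v^2)f+Ce^{-v^2/2}.
\]
By the generalized dominated convergence theorem, $\cF(f_0)\to\cF(f^*)$ uniformly for $f_0\in\cU(A,\delta)$ as $\delta\to0$.

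Second, \eqref{B} and conservation of energy bound $\iint v^2f(t)$ uniformly in time. By the Cauchy--Schwarz inequality, stability in $L^1$ then implies stability in $Y$.

\subsection{The gravitational case}

Let $\kappa=-1$ and $n=M/2\pi>1$. For mean-zero $\phi\in H^1(\TT)$, define
\[
Z(\phi)=\int_\TT e^{-\phi},\qquad I(\phi)=\frac12\int_\TT|\phi'|^2-M\log Z(\phi),\qquad f_\phi=\frac{Me^{-\phi}}{Z(\phi)}\,\gamma .
\]
Let $\phi$ be the mean-zero potential of $f$, so that $\phi''=\rho-n$. Then $\int\phi\rho=-\int|\phi'|^2$, and a direct computation gives
\begin{equation}\label{free}
\cF(f)=\mathcal H(f|f_\phi)+I(\phi)+c_M,
\end{equation}
with a constant $c_M$ depending only on $M$.

\medskip
\noindent\textbf{Step 1. Minimizers and their saddle points.}
Since $\log Z(\phi)\le C+C\|\phi'\|_{L^2}$, the functional $I$ is coercive. Every minimizing sequence has a subsequence that converges uniformly to a minimizer. The second variation at zero is $\int|\phi'|^2-n\int\phi^2$, which is negative for $\phi=\cos x$. So zero is not a minimizer.

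A minimizer $\phi^*$ satisfies $(\phi^*)''=\rho^*-n$, where $\rho^*=Me^{-\phi^*}/Z(\phi^*)$. Hence $f^*=f_{\phi^*}$ is a smooth steady state, and $\cF(f^*)=\min I+c_M$. The function $\psi=-\log(\rho^*/n)$ is a nonconstant periodic solution of
\begin{equation}\label{toda}
\psi''=n(e^{-\psi}-1).
\end{equation}
Its maximum $b$ satisfies $b\ge0$, because $\psi''\le0$ at a maximum. Also $b\neq0$, by uniqueness for \eqref{toda}. Thus $\psi''<0$ at the maximum. This is a saddle point, and $\Lambda^2=n-\min\rho^*$.

\medskip
\noindent\textbf{Step 2. Finitely many minimizers up to translation.}
A nonconstant solution of \eqref{toda} is periodic, and it is determined up to translation by $b>0$. Its least period $P(b)$ is real analytic in $b$. Since $|\psi''|\le n$ where $\psi\ge0$, we have $P(b)\ge\sqrt{2b/n}$. So $P$ is not constant.

The minimizers form a compact set that does not contain zero, so their values of $b$ lie in a compact subset of $(0,\infty)$. On this subset $P$ is bounded below, and for minimizers it takes values in $\{2\pi/k:k\ge1\}$. By analyticity, only finitely many $b$ occur.

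\medskip
\noindent\textbf{Step 3. Stability.}
Let $f_0\in\cU(A,\delta)$ with $\delta$ small. By \eqref{free} and conservation of $\cF$, both $\mathcal H(f(t)|f_{\phi(t)})$ and $I(\phi(t))-\min I$ are small, uniformly in $t$. So $\phi(t)$ is uniformly close to the set of minimizers.

That set is a finite union of disjoint compact translation orbits. The curve $\phi(t)$ is continuous and starts near $\phi^*$, so it remains near the orbit of $\phi^*$. Hence $f_{\phi(t)}$, and with it $f(t)$, is close in $L^1$ to a translate of $f^*$. This proves Example~\ref{ex:grav}.

\subsection{The electrostatic case}

Let $\kappa=1$ and let $n$ be smooth. The functional $\int_\TT(\frac12|\phi'|^2+e^{-\phi}+n\phi)$ is strictly convex and coercive on $H^1(\TT)$. Its minimizer $\phi^*$ is the unique solution of
\[
n=e^{-\phi^*}+(\phi^*)'' ,
\]
and $f^*=e^{-\phi^*}\gamma$ is a steady state. For $f\in\cX$, the identity $\int\phi^*(\rho-\rho^*)=\int E^*(E-E^*)$ gives
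\[
\cF(f)-\cF(f^*)=\mathcal H(f|f^*)+\frac12\int_\TT(E-E^*)^2 .
\]
This proves stability with $a\equiv0$.

The operator $\partial_x^2-e^{-\phi^*}$ is invertible. By the implicit function theorem, $\phi^*\mapsto n$ is a homeomorphism from $C^\infty(\TT)$ onto the smooth functions of positive mass. Saddle points are exactly the nondegenerate local maxima of $\phi^*$, and having one is an open and dense condition. This proves Example~\ref{ex:plasma}.

\appendix
\section{Exponential growth under flux and derivative assumptions}\label{app}

Let $\Phi_{t_1,t_2}$ be the flow of a continuous, time-dependent vector field on $\RR^2$ that is $C^1$ in space. We write points as $z=(\alpha,\beta)$ and use the norm $|z|=\max(|\alpha|,|\beta|)$. Let $Q=\{|z|\le r\}$ and $0<\mu<\Lambda$. Fix $\theta>0$ such that
\[
e^{\Lambda\tau}-\theta\ge e^{\mu\tau},\qquad e^{-\Lambda\tau}+\theta\le e^{-\mu\tau}\qquad\text{for }\tau\in[1,2].
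\]

\medskip
\noindent\textbf{Condition 1.} For all $t\ge0$, we have $\alpha\dot\alpha>0$ on the sides $|\alpha|=r$ of $Q$, and $\beta\dot\beta<0$ on the sides $|\beta|=r$.

\medskip
\noindent\textbf{Condition 2.} For all $t\ge0$, $\tau\in[1,2]$ and $z\in Q$,
\[
\big|D\Phi_{t,t+\tau}(z)-\operatorname{diag}(e^{\Lambda\tau},e^{-\Lambda\tau})\big|\le\theta .
\]

Condition 1 is the flux condition of \cite{De,JYZ}. Condition 2 allows us to combine it with the cone argument of the Hadamard--Perron theorem \cite[Section 6.2]{KH}. We call a vector \emph{horizontal} if its components satisfy $|\alpha|\ge|\beta|$.

\begin{lemma}\label{lem:dyn}
Assume Conditions 1 and 2.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $t_2\ge t_1+1$. Let $\Delta$ be the difference of two trajectories that stay in $Q$ on $[t_1,t_2]$, or a solution of the linearized equation along one such trajectory. If $\Delta(t_1)$ is horizontal, then so is $\Delta(t_2)$, and
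\[
|\Delta(t_2)|\ge e^{\mu(t_2-t_1)}|\Delta(t_1)|.
\]
If $\Delta(t_2)$ is not horizontal, then $|\Delta(t_2)|\le e^{-\mu(t_2-t_1)}|\Delta(t_1)|$.
\item The set $W=\{z:\Phi_{0,t}(z)\in Q\text{ for all }t\ge0\}$ is the graph of a $1$-Lipschitz function $\alpha=w(\beta)$ on $[-r,r]$. For $z,z'\in W$ and $t\ge1$,
\[
|\Phi_{0,t}(z)-\Phi_{0,t}(z')|\le e^{-\mu t}|z-z'| .
\]
\item Let $F$ be a $C^1$ function transported by $\Phi$, such that $F(0)$ is not constant on $W$. Then for each $q\in(1,\infty]$ there is $c>0$ such that $\|\partial_\beta F(t)\|_{L^q(Q)}\ge c\,e^{(1-1/q)\mu t}$ for all large $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Divide $[t_1,t_2]$ into intervals with lengths $\tau\in[1,2]$. Since $Q$ is convex, over each interval $\Delta$ is multiplied by a matrix within $\theta$ of $\operatorname{diag}(e^{\Lambda\tau},e^{-\Lambda\tau})$. The new $\beta$-component is always at most $e^{-\mu\tau}|\Delta|$ in size. If $\Delta$ is horizontal, the new $\alpha$-component is at least $e^{\mu\tau}|\Delta|$ in size. This proves the first claim. If $\Delta(t_2)$ is not horizontal, then $\Delta$ is not horizontal at any division point. Its norm is then the size of its $\beta$-component, and the second claim follows.

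\medskip
(b) We first prove a crossing property:
\begin{equation}\label{cross}
\parbox{0.82\textwidth}{for all $b\in[-r,r]$, $t>0$ and $\alpha_*\in(-r,r)$, some point of $Q\cap\{\beta=b\}$ has a trajectory that stays in $Q$ on $[0,t]$ and satisfies $\alpha(t)=\alpha_*$.}
\end{equation}
Stop each trajectory when it first reaches $|\alpha|=r$, or at time $t$ if that comes first. By Condition 1, it stays in $Q$ until then, and the stopping time depends continuously on the initial point. The stopped value of $\alpha$ is thus continuous on the segment $Q\cap\{\beta=b\}$. It equals $-r$ and $r$ at the two endpoints, so \eqref{cross} follows from the intermediate value theorem.

Letting $t\to\infty$ in \eqref{cross} and using compactness, we find a point of $W$ on each such segment. The difference of two distinct trajectories starting in $W$ is never horizontal, since otherwise (a) would make it unbounded. This gives the graph property and the Lipschitz bound. The second claim of (a) gives the contraction.

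\medskip
(c) Choose $z_i=(w(b_i),b_i)$, $i=1,2$, with $|F(0,z_1)-F(0,z_2)|=2d>0$. Fix $t\ge1$ and $\alpha_*\in(-r,r)$. Let $z_i'$ be the point given by \eqref{cross} with $b=b_i$. The vector $z_i'-z_i$ is horizontal, so (a) gives $|z_i'-z_i|\le2re^{-\mu t}$. For all large $t$, uniformly in $\alpha_*$, we therefore have
\[
|F(0,z_1')-F(0,z_2')|\ge d .
\]
At time $t$, the images of $z_1'$ and $z_2'$ are distinct points of the line $\alpha=\alpha_*$. By (a), their distance is at most $2re^{-\mu t}$. The mean value theorem proves the claim for $q=\infty$. For $q<\infty$, H\"older's inequality gives
\[
\int_{-r}^r|\partial_\beta F(t,\alpha_*,\beta)|^q\,d\beta\ge d^q\,(2re^{-\mu t})^{1-q},
\]
and it remains to integrate over $\alpha_*\in(-r,r)$.
\end{proof}

\end{document}
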